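\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality of minimal topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the work of Labuda in 1987, minimal locally solid topologies have served as the measure-free form of convergence in measure. Convergence in measure severely restricts linear subspaces: every Banach space that embeds into $L_0(\mu)$ has cotype $2$. We prove that minimality places no restriction at all on separable Banach subspaces. There is a vector lattice whose minimal topology is complete, metrizable and separable, and which contains an isomorphic copy of every separable Banach, Fr\'echet and quasi-Banach space. We also show that every separable quasi-Banach space, in particular $c_0$, embeds into a quasi-Banach lattice in which all bounded increasing sequences converge. The main tool is a general criterion for a submeasure to dominate a large exhaustive submeasure. Its proof is self-contained, and the case of $c_0$ already contains Talagrand's solution of Maharam's problem.
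\end{abstract}

\maketitle

\section{Introduction and preliminaries}

All vector spaces below are real, and all vector lattices are Archimedean. A net $(x_\alpha)$ in a vector lattice $X$ is \term{$uo$-null} if $|x_\alpha|\wedge u$ is order null for each $u\in X_+$. A locally solid topology $\tau$ on $X$ is \term{Lebesgue} if order convergence implies $\tau$-convergence. It is \term{unbounded} if $(x_\alpha)$ is $\tau$-null as soon as all the nets $(|x_\alpha|\wedge u)$, $u\in X_+$, are $\tau$-null. The minimal elements among the Hausdorff locally solid topologies on $X$ are called \term{minimal topologies}. These notions are tied together by \cite[Theorem 6.4]{Tay}:

\begin{theorem}\label{minimal}
For a Hausdorff locally solid topology $\tau$, the following are equivalent:
\begin{enumerate}
\item $\tau$ is minimal;
\item $\tau$ is unbounded and Lebesgue;
\item every $uo$-null net is $\tau$-null.
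\end{enumerate}
\end{theorem}

The model case is convergence in measure on $L_0(\mu)$, where $\mu$ is a finite measure. Kandi\'c and Taylor \cite{KT} showed that much of its theory depends only on minimality. They determined when a minimal topology is metrizable, and they recovered the subsequence principle that links convergence in measure with convergence almost everywhere. They also proved that a minimal topology is locally bounded only in finite dimensions.

How far does the analogy go? Many of the deeper facts about $L_0(\mu)$ concern its linear subspaces, which can be locally bounded although the whole space is not. By a theorem of Orlicz, $L_0(\mu)$ contains no copy of $c_0$. By a theorem of Nikishin, a Banach subspace of $L_0(\mu)$ embeds into $L_p$ for all $0<p<1$, and so it has cotype $2$; see \cite{KPR} and \cite[Chapter 8]{BL}.

Talagrand's solution \cite{Tal} of Maharam's problem \cite{Mah} yields a metrizable minimal topology that does not come from a measure. In his example, disjoint vectors span copies of $\ell_\infty^n$ uniformly in $n$. Disjoint vectors cannot span any infinite-dimensional Banach space, however, since every disjoint sequence is null in a minimal topology. To our knowledge, it was not known whether a minimal topology can contain $c_0$. We prove in Theorems~\ref{main} and~\ref{universal} that a single metrizable minimal topology contains \emph{every} separable Banach space, and indeed every separable Fr\'echet or quasi-Banach space.

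\medskip

We now fix terminology. A \term{submeasure} on an algebra of sets is a monotone, subadditive function $\nu$ with values in $[0,\infty]$ and $\nu(\varnothing)=0$. It is \term{exhaustive} if $\nu(D_n)\to0$ for every disjoint sequence $(D_n)$. A finite submeasure on a $\sigma$-algebra is a \term{Maharam submeasure} if $A_n\downarrow\varnothing$ implies $\nu(A_n)\to0$. It is then exhaustive, countably subadditive, and continuous along monotone sequences.

For a Maharam submeasure $\nu$, let $L_0(\nu)$ be the vector lattice of measurable functions modulo $\nu$-null sets. Its topology $\tau_\nu$ of \term{convergence in submeasure} is given by the $F$-norm
$$f\mapsto\inf\{\alpha>0:\nu(|f|>\alpha)\le\alpha\}.$$
Spaces of this kind are the basis of Labuda's representation theory \cite{Lab}.

We write $T=\{0,1\}^{\N}$. For $n\ge0$, $\B_n$ is the finite algebra of subsets of $T$ that depend on the first $n$ coordinates. Thus $\B=\bigcup_n\B_n$ is the algebra of clopen sets. A \term{cylinder} is an atom of some $\B_n$. The following facts are standard.

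\begin{proposition}\label{standard}
\leavevmode
\begin{enumerate}
\item A finite exhaustive submeasure on $\B$ extends to a Maharam submeasure on the Borel sets of $T$.
\item If $\nu$ is a Maharam submeasure on the Borel sets of $T$, then $L_0(\nu)$ is universally complete and has the countable sup property. The topology $\tau_\nu$ is complete, metrizable, separable and minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The completion of $\B$ under $\nu(A\triangle B)$ is a complete Boolean algebra, on which the extension of $\nu$ is order continuous \cite[\S393]{Fre}. By the Loomis--Sikorski theorem, the canonical map from $\B$ into this algebra extends to a $\sigma$-homomorphism on the Borel sets.

(2) The algebra of Borel sets modulo null sets is $\sigma$-complete and has the countable chain condition. This gives the two lattice properties. The Borel--Cantelli argument gives completeness. The sets that can be approximated by clopen sets form a $\sigma$-algebra, which gives separability. If $f_n\downarrow0$, then $\nu(f_n>\alpha)\to0$ for all $\alpha>0$, so $\tau_\nu$ is Lebesgue. Finally, $(f_\alpha)$ is $\tau_\nu$-null iff $(|f_\alpha|\wedge1)$ is. Hence $\tau_\nu$ is unbounded, and Theorem~\ref{minimal} applies.
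\end{proof}

For $0<q\le1$, a \term{$q$-Banach space} is a complete quasi-normed space in which $\|x+y\|^q\le\|x\|^q+\|y\|^q$. By the Aoki--Rolewicz theorem, every quasi-Banach space is isomorphic to a $q$-Banach space for some $q$. Our general references are \cite{AB03} for locally solid topologies and \cite{KPR} for non-locally convex spaces.

\section{Exhaustive submeasures generated by costs}\label{sec:exhaustive}

It is easy to define a submeasure by declaring certain sets to be cheap and taking the cheapest cover. Such a submeasure is seldom exhaustive. In this section we show that, under one compactness assumption, it can be made exhaustive while the lower estimates we need are kept.

Three ideas come from earlier work. Thin sets and the selection step in Lemma~\ref{avoid} are due to Roberts \cite{Rob}. Weights that survive truncation, and the passage to a limit of covers, are due to Farah \cite{Far}. Testing the holes of one level against the thin sets of all higher levels is due to Talagrand \cite{Tal}; see \cite{PV} for a variant of his construction. The new point is that our holes are almost full with respect to an arbitrary prescribed system of covers. Lemmas~\ref{dense} and~\ref{holes} show that there are still enough of them.

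Let $\C$ be the set of continuous functions from $T$ to $[0,1]$. A \term{cost} is a map $\rho\colon\C\to[0,\infty]$ such that $\rho(0)=0$ and $\rho(f\vee g)\le\rho(f)+\rho(g)$. It generates the submeasure
$$\psi(A)=\inf\{\rho(g): g\in\C,\ g=1\text{ on }A\}\qquad(A\subseteq T).$$
For a submeasure $\varphi$, we call a sequence $(U_n)$ in $\B$ \term{$\varphi$-Cauchy} if it is increasing and $\sup_{n'>n}\varphi(U_{n'}\setminus U_n)\to0$.

\begin{definition}\label{tight}
A cost $\rho$ is \term{tight} if the following holds. Let $t\le1$ and $\eta>0$. Let $(A_p)$ be an increasing sequence in $\B$, and let $f_p\in\C$ satisfy $\rho(f_p)\le1$ and $f_p\ge t$ on $A_p$. Then there is a $\psi$-Cauchy sequence $(U_n)$ such that
\begin{enumerate}
\item $\bigcup_pA_p\subseteq\bigcup_nU_n$;
\item for each $n$ there are $p$ and $g\in\C$ with $\rho(g)\le\eta$ and $f_p\vee g\ge t-\eta$ on $U_n$.
\end{enumerate}
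\end{definition}

\begin{theorem}\label{criterion}
Let $\rho$ be a tight cost and $0<\eps<\frac14$. There is an exhaustive submeasure $\nu\le\min\{\psi,1\}$ on $\B$ with the following property. Suppose that $A\in\B$, $f\in\C$ and $t\le1$ satisfy
$$\nu(A)<\eps,\qquad\rho(f)\le\tfrac12,\qquad f\ge t\text{ on }T\setminus A.$$
Then there is $g\in\C$ with $\rho(g)<2\eps$ and $f\vee g\ge t-\eps$ on all of $T$.
\end{theorem}

The proof occupies the rest of this section. Fix $\rho$ and $\eps$.

Let $m\ge0$ and $\delta>0$. We say that $H\in\B$ is \term{$(m,\delta)$-full} if, whenever $B\in\B_m$, $t\le1$ and $f\in\C$ satisfy
$$\rho(f)\le1-\delta\quad\text{and}\quad f\ge t\text{ on }B\cap H,$$
there is $g\in\C$ such that
$$\rho(g)\le\delta\quad\text{and}\quad f\vee g\ge t-\delta\text{ on }B.$$
Informally, $B\cap H$ is almost as hard to cover as $B$. The set $T$ is always full, and fullness is preserved when $H$ or $\delta$ is increased.

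\begin{lemma}\label{compose}
Let $m\le n$. If $H\in\B_n$ is $(m,\delta)$-full and $H'$ is $(n,\delta')$-full, then $H\cap H'$ is $(m,\delta+\delta')$-full.
\end{lemma}

\begin{proof}
Let $B\in\B_m$, $t\le1$ and $\rho(f)\le1-\delta-\delta'$, with $f\ge t$ on $B\cap H\cap H'$. Since $B\cap H\in\B_n$, there is $g'$ with $\rho(g')\le\delta'$ and $f\vee g'\ge t-\delta'$ on $B\cap H$. As $\rho(f\vee g')\le1-\delta$, we may now apply the fullness of $H$ to $f\vee g'$.
\end{proof}

Put $W_0=1$ and, for $k\ge1$,
$$s_k=2^{k+2}W_{k-1},\qquad W_k=24s_kW_{k-1},\qquad\delta_k=8^{-k}\eps.$$
We define holes and chains simultaneously.

\begin{definition}\label{chains}
A \term{chain} $\Gamma$ of level $k\ge1$ and length $r\ge1$ consists of integers $k\le m_0<\dots<m_r$ and sets $H_1,\dots,H_r$, where $H_i$ is a $k$-hole on $[m_{i-1},m_i]$. These intervals are the \term{links} of $\Gamma$. The chain \term{lies in} $[m,n]$ if $m\le m_0$ and $m_r\le n$. Its thin set and its weight are
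$$Z(\Gamma)=T\setminus(H_1\cup\dots\cup H_r),\qquad w(\Gamma)=2^{-k}+\frac{W_k}{r}.$$
For a finite family $F$ of chains, put $Z(F)=\bigcup_{\Gamma\in F}Z(\Gamma)$ and $w(F)=\sum_{\Gamma\in F}w(\Gamma)$.

For $1\le k\le m<n$, a set $H\in\B_n$ is a \term{$k$-hole on $[m,n]$} if $H\setminus Z(F)$ is $(m,2^{-m}\delta_k)$-full for every finite family $F$ of chains of levels $>k$ that lie in $[m,n]$ and satisfy $w(F)\le W_k$.
\end{definition}

This is a recursion on the positive integer $n-k$: the definition of a $k$-hole on $[m,n]$ refers only to $k'$-holes on intervals $[m',n']$ with $k'>k$ and $n'\le n$.

Only finitely many chains lie in a given interval $[m,n]$, and their thin sets belong to $\B_n$. If we keep $r'\ge r/M$ consecutive links of a chain of length $r$, we obtain a chain of the same level. Its thin set contains the original one, and its weight is at most $M$ times the original weight.

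\begin{lemma}\label{avoid}
Let $k\ge1$ and $0\le m\le n$. Let $F$ be a family of chains of levels $\ge k$ lying in $[m,n]$, with $w(F)\le4W_{k-1}$. Then $T\setminus Z(F)$ is $(m,2^{1-m}\delta_k)$-full.
\end{lemma}

\begin{proof}
We use induction on $n-k$. There is nothing to prove if $F$ is empty, which is the case when $n\le k$.

By the bound on $w(F)$, at most $s_k$ chains in $F$ have level $k$, and every chain in $F$ has length at least $W_k/(4W_{k-1})=6s_k$. We select one link from each chain of level $k$. At step $i$, take an unused chain of level $k$ whose point $m_i$ is smallest, and select its $i$-th link. The link selected at step $i+1$ then begins no earlier than the link selected at step $i$ ends.

The endpoints of the selected links cut $[m,n]$ into at most $2s_k+1\le3s_k$ segments. Each selected link is one of these segments.

Consider a chain in $F$ of level $>k$ and length $r$. At most $2s_k\le r/2$ of its links have a cut point in their interior. Hence some segment contains at least $r/(6s_k)$ consecutive links. Keep these links only, and assign the resulting chain to that segment. Let $F_I$ be the family assigned to a segment $I$. Then
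$$w(F_I)\le6s_k\cdot4W_{k-1}=W_k.$$

If $I=[a,b]$ is a selected link with hole $H$, put $H_I=H\setminus Z(F_I)$. For any other segment $I=[a,b]$, put $H_I=T\setminus Z(F_I)$. In both cases $H_I$ belongs to $\B_b$ and is $(a,2^{-a}\delta_k)$-full. In the first case this is the definition of a hole. In the second it follows from the induction hypothesis for $k+1$, since $2\delta_{k+1}\le\delta_k$.

The left endpoints $a$ are distinct integers $\ge m$. By Lemma~\ref{compose}, $\bigcap_IH_I$ is therefore $(m,2^{1-m}\delta_k)$-full. This set is disjoint from $Z(F)$.
\end{proof}

For $A\in\B$ define
\begin{equation}\label{nu}
\nu(A)=\min\Bigl\{1,\ \inf_F\bigl(w(F)+\psi(A\setminus Z(F))\bigr)\Bigr\},
\end{equation}
where $F$ ranges over all finite families of chains, including the empty one. Then $\nu$ is a submeasure, $\nu\le\min\{\psi,1\}$, and $\nu(Z(F))\le w(F)$.

Call an increasing sequence $(O_p)$ in $\B$ \term{dense} if $\nu(T\setminus U_n)\to0$ for every $\nu$-Cauchy sequence $(U_n)$ with $\bigcup_pO_p\subseteq\bigcup_nU_n$. The next argument is in the spirit of the quasi-Lindel\"of principle of potential theory.

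\begin{lemma}\label{dense}
Let $(D_i)$ be a disjoint sequence in $\B$, and put $\sigma(B)=\limsup_i\nu(B\cap D_i)$. For each $\alpha>0$ there is a dense sequence $(O_p)$ with $\sigma(O_p)\le\alpha$ for all $p$.
\end{lemma}

\begin{proof}
Let $(\mathcal M,d)$ be the metric completion of $\B$ under $d(A,B)=\nu(A\triangle B)$. It is separable. The submeasure $\sigma\le\nu$ extends to a $1$-Lipschitz function on $\mathcal M$; let $\mathcal J$ be its zero set. Choose a sequence $(u_l)$ in $\mathcal J$ that has every point of $\mathcal J$ as a cluster point. Pick $B_l\in\B$ with $d(B_l,u_l)\le2^{-l}\alpha$, and put
$$O_p=\bigcup_{l\le p}(B_l\cup D_l).$$
Since $\sigma(B_l)\le2^{-l}\alpha$ and $\sigma(D_l)=0$, we have $\sigma(O_p)\le\alpha$.

Let $(U_n)$ be a $\nu$-Cauchy sequence covering $\bigcup_pO_p$, and let $u$ be the limit of $T\setminus U_n$ in $\mathcal M$. By compactness, each $B_l\cup D_l$ is contained in some $U_n$. Hence
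$$\sigma(T\setminus U_n)\le\sup_{n'>n}\nu(U_{n'}\setminus U_n)\to0,$$
so $u\in\mathcal J$. For fixed $l$ and large $n$, the sets $B_l$ and $T\setminus U_n$ are disjoint, so $\nu(T\setminus U_n)\le d(B_l,T\setminus U_n)$. It follows that
$$\lim_n\nu(T\setminus U_n)\le\inf_l d(B_l,u)=0,$$
and $(O_p)$ is dense.
\end{proof}

Tightness is used only in the next lemma.

\begin{lemma}\label{holes}
Let $(O_p)$ be dense and $1\le k\le m$. Then some $O_p$ is a $k$-hole on some interval $[m,n]$.
\end{lemma}

\begin{proof}
Put $\eta=2^{1-m}\delta_{k+1}$, so that $4\eta=2^{-m}\delta_k$. Choose $m<n_1<n_2<\cdots$ with $O_p\in\B_{n_p}$, and suppose that the lemma fails.

For each $p$ we then have a family $F_p$ of chains of levels $>k$ lying in $[m,n_p]$, with $w(F_p)\le W_k$, such that $O_p\setminus Z(F_p)$ is not $(m,4\eta)$-full. Thus there are $B_p\in\B_m$, $t_p\le1$ and $f_p\in\C$ with
$$\rho(f_p)\le1-4\eta,\qquad f_p\ge t_p\text{ on }(B_p\cap O_p)\setminus Z(F_p),$$
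such that
\begin{equation}\label{witness}
\text{no $g$ with $\rho(g)\le4\eta$ satisfies $f_p\vee g\ge t_p-4\eta$ on $B_p$.}
\end{equation}
In particular, $t_p>0$. Subsequences of $(O_p)$ are dense, so we may assume that $B_p=B$ and $t\le t_p\le t+\eta$ for fixed $B$ and $t$.

\emph{Step 1: a limit of the families $F_p$.} Every chain in $F_p$ has length at least $W_{k+1}/W_k\ge2$. Split it into a head and a tail, each containing at least a third of the links. We call their common endpoint the midpoint of the chain.

Let $G_{p,n}$ be the set of heads of those chains in $F_p$ whose midpoint is at most $n$. For fixed $n$ there are only finitely many possibilities for $G_{p,n}$. After passing to a diagonal subsequence, we may assume that, for each $n$, $G_{p,n}$ equals a fixed family $G_n$ for all large $p$.

The families $G_n$ increase, and $w(G_n)\le3W_k$. The sets $Y_n=Z(G_n)$ belong to $\B_n$ and satisfy
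$$\nu(Y_{n'}\setminus Y_n)\le w(G_{n'})-w(G_n)\qquad(n'>n).$$
Hence $(Y_n)$ is $\nu$-Cauchy.

\emph{Step 2: removing the tails.} Put $C_i=(B\cap O_i)\setminus Y_{n_i}\in\B_{n_i}$. Let $p\ge i$ be so large that $G_{p,n_i}=G_{n_i}$. Let $F'$ consist of the tails of the chains in $F_p$ whose midpoint exceeds $n_i$. Then $Z(F_p)\subseteq Y_{n_i}\cup Z(F')$, so $f_p\ge t$ on $C_i\setminus Z(F')$.

The chains of $F'$ lie in $[n_i,n_p]$, and $w(F')\le3W_k$. Since $n_i\ge m+i$, Lemma~\ref{avoid} for $k+1$ shows that $T\setminus Z(F')$ is $(n_i,2^{-i}\eta)$-full. So there is $g_{i,p}\in\C$ with $\rho(g_{i,p})\le2^{-i}\eta$ and $f_p\vee g_{i,p}\ge t-\eta$ on $C_i$.

For each $j$, choose $p(j)$ large enough for all $i\le j$, and put $g_j=\bigvee_{i\le j}g_{i,p(j)}$. Then
$$\rho(g_j)\le\eta,\qquad f_{p(j)}\vee g_j\ge t-\eta\text{ on }C_1\cup\dots\cup C_j.$$

\emph{Step 3: the contradiction.} Apply tightness to the functions $f_{p(j)}\vee g_j$, which have cost at most $1$. We obtain a $\psi$-Cauchy sequence $(U_n)$ covering $\bigcup_iC_i$ such that, for each $n$, there are $j$ and $g$ with
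\begin{equation}\label{hull}
\rho(g)\le\eta,\qquad f_{p(j)}\vee g_j\vee g\ge t-2\eta\text{ on }U_n.
\end{equation}
The sequence $U_n\cup Y_n\cup(T\setminus B)$ is $\nu$-Cauchy and covers $\bigcup_iO_i$. By density, $\nu\bigl(B\setminus(U_n\cup Y_n)\bigr)<\eta$ for some $n$. Fix this $n$, and take $j$ and $g$ as in \eqref{hull}.

By \eqref{nu}, there are a family $F''$ and a function $g'\in\C$ with $w(F'')<\eta$, $\rho(g')<\eta$ and
$$g'=1\text{ on }B\setminus\bigl(U_n\cup Y_n\cup Z(F'')\bigr).$$
Thus $h=f_{p(j)}\vee g_j\vee g\vee g'$ satisfies $\rho(h)\le1-\eta$, and $h\ge t-2\eta$ on $B\setminus Z(G_n\cup F'')$.

Since $\eta<2^{-m}$, the chains in $F''$ have levels $>m\ge k$. In particular, they begin after $m$. Also, $w(G_n\cup F'')\le4W_k$. By Lemma~\ref{avoid} for $k+1$, the set $T\setminus Z(G_n\cup F'')$ is $(m,\eta)$-full. Hence there is $g''$ with $\rho(g'')\le\eta$ and
$$h\vee g''\ge t-3\eta\ge t_{p(j)}-4\eta\text{ on }B.$$
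As $\rho(g_j\vee g\vee g'\vee g'')\le4\eta$, this contradicts \eqref{witness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\nu$ be given by \eqref{nu}. Take a disjoint sequence $(D_i)$ in $\B$, $\alpha>0$ and $k\ge1$. Let $\sigma$ and $(O_p)$ be as in Lemma~\ref{dense}. Starting at $m_0=k$ and applying Lemma~\ref{holes} repeatedly, we build a chain of level $k$ and length $2^kW_k$ whose holes are terms of $(O_p)$. Its weight is $2^{1-k}$, and its thin set is $T\setminus O_p$ for some $p$. Therefore
$$\limsup_i\nu(D_i)\le\sigma(O_p)+\nu(T\setminus O_p)\le\alpha+2^{1-k}.$$
Since $\alpha$ and $k$ are arbitrary, $\nu$ is exhaustive.

Now let $A$, $f$ and $t$ be as in the theorem. There are $F$ and $g_0$ with $w(F)<\eps$, $\rho(g_0)<\eps$ and $g_0=1$ on $A\setminus Z(F)$. Then $\rho(f\vee g_0)\le1-\eps$, and $f\vee g_0\ge t$ on $T\setminus Z(F)$. This set is $(0,\eps)$-full by Lemma~\ref{avoid} with $k=1$. So there is $g_1$ with $\rho(g_1)\le\eps$ and $f\vee g_0\vee g_1\ge t-\eps$ on $T$. Take $g=g_0\vee g_1$.
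\end{proof}

\section{Locally bounded subspaces of minimal topologies}

By \cite[Section 5]{KT}, a minimal topology on an infinite-dimensional vector lattice is never locally bounded. In this section we show that, nevertheless, every separable quasi-Banach space occurs as a closed subspace of one.

\begin{theorem}\label{main}
Let $0<q\le1$ and let $E$ be a separable $q$-Banach space. There are a Maharam submeasure $\nu\le1$ on the Borel sets of $T$ and a linear map $J\colon E\to L_0(\nu)$ such that, whenever $\|x\|=1$ and $\alpha>0$,
\begin{equation}\label{estimates}
\nu\bigl(|Jx|>\alpha\bigr)\le\frac{2}{\alpha^{q}}\qquad\text{and}\qquad\nu\bigl(|Jx|>\tfrac15\bigr)\ge\frac{4^{-1/q}}{100}.
\end{equation}
In particular, $J$ is a linear homeomorphism of $E$ onto a closed subspace of $L_0(\nu)$ with its minimal topology.
\end{theorem}

We will let the points of $T$ act as linear functionals, not necessarily continuous, on a dense subspace of $E$. The set where a vector $x$ takes values $\ge1$ will cost at most $\|x\|^q$.

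After enlarging $E$, we may assume that it is infinite-dimensional. Choose a linearly independent sequence $(e_j)$ whose span $E_0$ is dense. For $x=\sum_jx_je_j\in E_0$, write $|x|_1=\sum_j|x_j|$. Put $\gamma_0=1$ and
$$\gamma_n=\min\bigl\{\|x\|^q:x\in\operatorname{span}(e_1,\dots,e_n),\ |x|_1=1\bigr\}>0.$$
We rescale the vectors one at a time so that $\|e_j\|^q\le2^{-j-1}\gamma_{j-1}$. Then $(\gamma_n)$ is decreasing and
\begin{equation}\label{scaling}
\sum_{j>n}\|e_j\|^q\le\frac{\gamma_n}{2}\qquad(n\ge0).
\end{equation}

Split the coordinates of $T$ into infinitely many infinite sequences, and read each as the binary expansion of a point of $[-1,1]$. This gives a continuous surjection $\pi=(\pi_j)\colon T\to[-1,1]^{\N}$. It maps each cylinder onto a product of closed intervals, all but finitely many of which equal $[-1,1]$.

Equip $E\oplus\R$ with the $q$-norm given by $\|(x,b)\|^q=\|x\|^q+|b|^q$, and identify $x$ with $(x,0)$. For $z=(x,b)\in E_0\oplus\R$, define
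$$\hat z=b+\sum_jx_j\pi_j\in C(T).$$
For $h\in C(T)$, write $[h]=(h\vee0)\wedge1$. For $f\in\C$, put
$$\rho(f)=\inf\Bigl\{\sum_{i=1}^r\|z_i\|^q:\ z_i\in E_0\oplus\R,\ f=[\hat z_1]\vee\dots\vee[\hat z_r]\Bigr\},$$
where $\inf\varnothing=\infty$. This is a cost, and its submeasure satisfies
\begin{equation}\label{tail}
\psi\bigl(|\hat z|\ge\alpha\bigr)\le2\alpha^{-q}\|z\|^q\qquad(\alpha>0).
\end{equation}

\begin{proposition}\label{istight}
The cost $\rho$ is tight.
\end{proposition}

\begin{proof}
Let $t$, $\eta$, $(A_p)$ and $(f_p)$ be as in Definition~\ref{tight}. If $t\le\eta$, take $U_n=T$. If all $A_p$ are empty, take $U_n=\varnothing$. Otherwise, list cylinders $C_1,C_2,\dots$, with repetitions allowed, whose union is $\bigcup_pA_p$. By compactness, each $C_l$ is contained in $A_p$ for all large $p$.

Write $f_p=\bigvee_i[\hat z^p_i]$, where the sequence $(z_i^p)_{i\ge1}$ is eventually zero, has decreasing quasi-norms, and satisfies $\sum_i\|z^p_i\|^q\le2$. In particular, $\|z^p_i\|^q\le2/i$.

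Fix $l$. For large $p$ we have $\max_i\hat z^p_i\ge t$ on $C_l$. The finitely many nonzero functions $\hat z_i^p$ map $C_l$ onto a convex set in a finite-dimensional space. This set misses the open orthant where all coordinates are less than $t$. Separating the two sets, we obtain a convex combination
$$v^{l,p}=\sum_i\lambda^{l,p}_iz^p_i\quad\text{with}\quad\hat v^{l,p}\ge t\text{ on }C_l.$$

\emph{Claim 1}: for each $l$, the sequence $(v^{l,p})_p$ is relatively compact in $E\oplus\R$.

Choose $n\ge1$ such that the factors of $\pi(C_l)$ after the $n$-th all equal $[-1,1]$. Write $v^{l,p}=(x'+x'',b)$, where $x'$ involves only $e_1,\dots,e_n$ and $x''$ involves only the later vectors. We have $\|x'+x''\|^q+|b|^q\le2$. Evaluate $\hat v^{l,p}$ at a point of $C_l$ where $\hat x''=-|x''|_1$. Since $t>0$, this gives $|x''|_1\le|b|+|x'|_1$. By \eqref{scaling},
$$\gamma_n|x'|_1^q\le\|x'\|^q\le2+\|x''\|^q\le2+\frac{\gamma_n}{2}|x''|_1^q\le2+\frac{\gamma_n}{2}\bigl(2+|x'|_1^q\bigr).$$
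So $|x'|_1$, and hence also $|x''|_1$, is bounded independently of $p$. As $\sum_j\|e_j\|^q<\infty$, the claim follows.

After passing to a diagonal subsequence in $p$, we may assume that, for all $l$ and $i$,
$$v^{l,p}\to v^l\in E\oplus\R,\qquad\lambda^{l,p}_i\to\lambda^l_i,\qquad\|z^p_i\|^q\to a_i.$$
Then $\sum_ia_i\le2$. For each $l$, let $u^l$ be a term of $(v^{l,p})_p$, taken so far out that
\begin{equation}\label{approx}
\sum_l\|u^l-v^l\|^q<\eta\,(\eta/2)^q.
\end{equation}
Put $h_n=\max_{l\le n}\hat u^l$. These continuous functions increase with $n$, and $h_n\ge t$ on $C_1\cup\dots\cup C_n$.

\emph{Claim 2}: for each $\alpha>0$, $\ \sup_{n'>n}\psi(h_{n'}>h_n+\alpha)\to0$ as $n\to\infty$.

Let $\beta>0$. Choose $d\in\N$ and $\theta>0$ with
$$\sum_{i>d}a_i<\beta,\qquad\sum_{l>d}\|u^l-v^l\|^q<\beta,\qquad2\theta^q<\beta.$$
The vectors $(\lambda^l_i)_{i\le d}$, $l>d$, form a totally bounded set. So, if $n$ is large enough, then for each $l>n$ there is $l^*$ with
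$$d<l^*\le n,\qquad\sum_{i\le d}|\lambda^l_i-\lambda^{l^*}_i|<\theta.$$
Fix such an $n$ and any $n'>n$. For $n<l\le n'$, $D>d$ and large $p$, put
$$\mu^{l,p}_i=\lambda^{l,p}_i-\lambda^{l^*,p}_i,\qquad r^{l,p}=\sum_{i>D}\mu^{l,p}_iz^p_i.$$
We have $|\mu_i^{l,p}|\le1$ and $\sum_i|\mu^{l,p}_i|\le2$. At most $2\sqrt D$ of these coefficients exceed $D^{-1/2}$ in absolute value, so
$$\|r^{l,p}\|^q\le2D^{-q/2}+2\sqrt D\cdot\frac2D.$$
We may therefore fix $D$ so that $\sum_{n<l\le n'}\|r^{l,p}\|^q<\beta$ independently of $p$. Let $S$ be the finite set consisting of the vectors
\begin{gather*}
u^l-v^{l,p}\quad(d<l\le n'),\qquad\theta z^p_i\quad(i\le d),\\
z^p_i\quad(d<i\le D),\qquad r^{l,p}\quad(n<l\le n').
\end{gather*}
For large $p$ we have $\sum_{y\in S}\|y\|^q<4\beta$, and $\sum_{i\le d}|\mu^{l,p}_i|<\theta$ for all $n<l\le n'$. The identity
$$u^l-u^{l^*}=(u^l-v^{l,p})-(u^{l^*}-v^{l^*,p})+\sum_{i\le D}\mu^{l,p}_iz^p_i+r^{l,p}$$
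then expresses $u^l-u^{l^*}$ as a linear combination of members of $S$. The absolute values of the coefficients sum to at most $6$. Hence $h_{n'}\le h_n+6\max_{y\in S}|\hat y|$, and \eqref{tail} gives
$$\psi(h_{n'}>h_n+\alpha)\le8\beta\,(6/\alpha)^q.$$
This proves Claim 2.

Now fix numbers $t-\eta/2<t_1<t_2<\dots<t$. By Claim 2, there are $n_1<n_2<\cdots$ such that
$$\psi\bigl(h_{n_{j+1}}>h_{n_j}+t_{2j+1}-t_{2j}\bigr)\le2^{-j}.$$
Choose $V_j\in\B$ with $\{h_{n_j}\ge t_{2j}\}\subseteq V_j\subseteq\{h_{n_j}>t_{2j-1}\}$. Then $\psi(V_{j+1}\setminus V_j)\le2^{-j}$. So the sequence $U_j=V_1\cup\dots\cup V_j$ is $\psi$-Cauchy, and it covers every $C_l$.

It remains to check condition (2) of Definition~\ref{tight}. Fix $j$. By \eqref{approx}, for large $p$ the function
$$g=\bigvee_{l\le n_j}\Bigl[\frac2\eta\bigl(\hat u^l-\hat v^{l,p}\bigr)\Bigr]$$
has $\rho(g)\le\eta$. At each point of $U_j$ where $g<1$, we have
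$$\max_i\hat z^p_i\ge\max_{l\le n_j}\hat v^{l,p}\ge h_{n_j}-\frac\eta2>t-\eta.$$
Thus $f_p\vee g\ge t-\eta$ on $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $b=4^{-1/q}$ and $\eps=b/100$. Let $\nu$ be given by Theorem~\ref{criterion} for $\rho$ and $\eps$, and extend it to the Borel sets by Proposition~\ref{standard}. An open set is an increasing union of clopen sets, so \eqref{tail} yields
\begin{equation}\label{upper}
\nu\bigl(|\hat x|>\alpha\bigr)\le2\alpha^{-q}\|x\|^q\qquad(x\in E_0,\ \alpha>0).
\end{equation}
We claim that
\begin{equation}\label{lower}
\nu\bigl(\hat x\ge\tfrac14\bigr)\ge\eps\qquad(x\in E_0,\ \|x\|=1).
\end{equation}

If not, the closed set $\{\hat x\ge\frac14\}$ is contained in some $A\in\B$ with $\nu(A)<\eps$. The function $f=[b-b\hat x]$ has $\rho(f)\le2b^q=\frac12$, and $f\ge3b/4$ on $T\setminus A$. Theorem~\ref{criterion} provides a function $g=\bigvee_{i\le r}[\hat y_i+b_i]$, with $y_i\in E_0$ and $b_i\in\R$, such that
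$$\sum_i\bigl(\|y_i\|^q+|b_i|^q\bigr)<2\eps\qquad\text{and}\qquad f\vee g>\frac b2\text{ on }T.$$
Since $(4/b)^q\le16$ and $2\eps<\frac1{32}$, we have $\sum_i\|4y_i/b\|^q<\frac12$ and $|b_i|\le b/4$.

Let $K$ be the absolutely convex hull of all the vectors $e_j$ and $4y_i/b$. It is absorbing in $E_0$. By \eqref{scaling} with $n=0$, every element of $K$ has quasi-norm less than $1$, so $x\notin K$. The Hahn--Banach theorem, applied to the Minkowski functional of $K$, gives a linear functional $\xi$ on $E_0$ with $\xi(x)\ge1$ and $|\xi|\le1$ on $K$.

As $|\xi(e_j)|\le1$ for all $j$, there is $\omega\in T$ with $\hat y(\omega)=\xi(y)$ for all $y\in E_0$. Then $f(\omega)=0$ and $g(\omega)\le b/2$. This contradiction proves \eqref{lower}.

By \eqref{upper}, the map $x\mapsto\hat x$ extends to a continuous linear map $J\colon E\to L_0(\nu)$. Given a unit vector $x\in E$, choose unit vectors $x_n\in E_0$ converging to $x$. For $0<\alpha'<\alpha$,
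\begin{align*}
\nu\bigl(|Jx|>\alpha\bigr)&\le\liminf_n\nu\bigl(|\hat x_n|>\alpha'\bigr),\\
\nu\bigl(|Jx|>\tfrac15\bigr)&\ge\limsup_n\nu\bigl(\hat x_n\ge\tfrac14\bigr).
\end{align*}
This gives \eqref{estimates}. The second estimate there shows that $J$ is injective and has a continuous inverse on its range. The range is complete, and hence closed.
\end{proof}

\section{A universal minimal topology}

The submeasure in Theorem~\ref{main} depends on $E$. We now remove this dependence and go beyond locally bounded spaces. A topological vector space is \term{locally pseudoconvex} if its topology is generated by a family of $q$-seminorms, where $q\in(0,1]$ may vary within the family. Locally convex spaces and quasi-Banach spaces are examples.

We use the following known fact: for each $0<q\le1$, some separable $q$-Banach space contains an isometric copy of every separable $q$-Banach space. For $q=1$ this is the Banach--Mazur theorem. For $q<1$, see \cite{Kal77,CGK}.

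\begin{theorem}\label{universal}
There is a universally complete vector lattice $X$ with a complete, metrizable, separable minimal topology $\tau$ such that:
\begin{enumerate}
\item every separable metrizable locally pseudoconvex space is isomorphic to a subspace of $(X,\tau)$;
\item every separable Hausdorff locally pseudoconvex space is isomorphic to a subspace of some power of $X$, equipped with its minimal topology.
\end{enumerate}
In particular, every separable Banach, Fr\'echet or quasi-Banach space is isomorphic to a closed subspace of $(X,\tau)$.
\end{theorem}

\begin{proof}
A $uo$-null net in a product of vector lattices is $uo$-null in each coordinate. By Theorem~\ref{minimal}, a product of minimal topologies is therefore minimal.

Apply Theorem~\ref{main} to a universal separable $\frac1n$-Banach space, and call the resulting submeasure $\nu_n$. Let
$$X=\prod_{n\ge1}L_0(\nu_n)^{\N},$$
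with the product topology $\tau$. By Proposition~\ref{standard}, $X$ is universally complete, and $\tau$ is complete, metrizable, separable and minimal. A $q$-norm is also a $\frac1n$-norm when $\frac1n\le q$, so $X$ contains every separable $q$-Banach space. Moreover, $X^{\N}$ is isomorphic to $X$.

A separable Hausdorff locally pseudoconvex space embeds into the product of the separable quasi-Banach spaces associated with its generating $q$-seminorms. This proves (2). If the space is metrizable, countably many of them suffice, which proves (1).
\end{proof}

The convexity assumption cannot simply be deleted.

\begin{example}
There is a separable metrizable topological vector space that embeds into $L_0(\nu)$ for no Maharam submeasure $\nu$.

Put $v_n(s)=(1,s,\dots,s^{2n})\in\R^{2n+1}$, and define an $F$-norm on $\R^{2n+1}$ by
$$p_n(y)=\inf\Bigl\{\frac kn+\Bigl\|y-\sum_{i=1}^ka_iv_n(s_i)\Bigr\|_2:\ k\ge0,\ a_i,s_i\in\R\Bigr\}.$$
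The Hankel matrix $(y_{i+j})_{0\le i,j\le n}$ of a combination of $k$ vectors $v_n(s_i)$ has rank at most $k$. The Hankel matrix of the middle unit vector is invertible. So a sufficiently large multiple $w_n$ of that unit vector has $p_n(w_n)\ge1$. Let $E$ be the algebraic direct sum of the spaces $\R^{2n+1}$, with the $F$-norm $\sum_np_n$.

Let $J\colon E\to L_0(\nu)$ be linear and continuous. The whole line through $v_n(s)$ lies in the ball of radius $1/n$, so
$$\beta_n:=\sup_s\nu\bigl(Jv_n(s)\ne0\bigr)\to0.$$
Let $S_n$ be the union of the supports of the images of the unit vector basis of $\R^{2n+1}$. At each point of $S_n$, $Jv_n(s)$ is a nonzero polynomial in $s$, so it is nonzero for all large $s\in\N$. Continuity of $\nu$ along increasing sequences gives $\nu(S_n)\le\beta_n$. Hence $Jw_n\to0$, and $J$ is not an embedding.
\end{example}

\section{Order-theoretic and measure-theoretic consequences}

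A Banach lattice is a KB-space if every norm bounded increasing sequence in it converges. This happens iff it has no sublattice isomorphic to $c_0$, and iff it has no linear subspace isomorphic to $c_0$ \cite[Theorem 4.60]{AB06}. Drewnowski and Labuda \cite{DL} proved versions of this theorem without local convexity, in particular for spaces of measurable functions. We now show that the statement about linear subspaces fails even for quasi-Banach lattices.

\begin{corollary}\label{KB}
Let $E$ be a separable quasi-Banach space. There is a quasi-Banach lattice $Y$ such that:
\begin{enumerate}
\item every quasi-norm bounded increasing sequence in $Y$ converges;
\item $E$ is isomorphic to a subspace of $Y$ on which the quasi-norm topology agrees with the minimal topology of $Y$.
\end{enumerate}
In particular, a quasi-Banach lattice can contain a linear copy of $C[0,1]$ without containing a lattice copy of $c_0$.
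\end{corollary}

\begin{proof}
We may assume that $E$ is a $q$-Banach space. Take $\nu$ and $J$ from Theorem~\ref{main}, and fix $0<r<q$. Let $Y$ be the ideal of all $f\in L_0(\nu)$ for which
$$\|f\|_Y^r:=\int_0^\infty\nu(|f|>\alpha)\,r\alpha^{r-1}\,d\alpha<\infty.$$
This defines a lattice quasi-norm, since $\|f+g\|_Y^r\le2^r(\|f\|_Y^r+\|g\|_Y^r)$. The inclusion of $Y$ into $L_0(\nu)$ is continuous. By Fatou's lemma, $\|\cdot\|_Y$ is $\tau_\nu$-lower semicontinuous. Hence $Y$ is complete.

Suppose that $0\le f_n\uparrow$ and $\sup_n\|f_n\|_Y<\infty$, and let $f$ be the pointwise supremum. Then $\nu(f>\alpha)=\lim_n\nu(f_n>\alpha)$. By monotone convergence, $f$ is finite almost everywhere and belongs to $Y$. Also, $\nu(f-f_n>\alpha)\downarrow0$ for each $\alpha>0$. Dominated convergence gives $\|f-f_n\|_Y\to0$, which proves (1).

The restriction of $\tau_\nu$ to the ideal $Y$ is minimal by Theorem~\ref{minimal}. Since $\nu\le1$ and $r<q$, the estimates \eqref{estimates} show that $\|Jx\|_Y$ is equivalent to $\|x\|$. This proves (2).
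\end{proof}

\begin{remark}
Kalton \cite{Kal95} constructed an infinite-dimensional quasi-Banach space with no basic sequence. Applying Corollary~\ref{KB} to a separable such space, we see that an order continuous quasi-Banach lattice can have a closed infinite-dimensional subspace with no basic sequence.
\end{remark}

In $L_0(\nu)$, a sequence is $\tau_\nu$-null iff each of its subsequences has a $uo$-null subsequence. This follows from \cite[Section 6]{KT} and Proposition~\ref{standard}. By Theorem~\ref{main}, the same principle describes norm convergence in every separable Banach space.

\begin{corollary}
Every separable quasi-Banach space $E$ can be realized as a linear subspace of a universally complete vector lattice $X$ so that, for a sequence $(x_n)$ in $E$, the following are equivalent:
\begin{enumerate}
\item $\|x_n\|\to0$;
\item each subsequence of $(x_n)$ has a subsequence that is $uo$-null in $X$.
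\end{enumerate}
\end{corollary}

We finish by explaining why Theorem~\ref{main} contains the negative solution of Maharam's problem, which is due to Talagrand \cite{Tal} and was not used above.

\begin{corollary}[Talagrand]
There is a Maharam submeasure whose null sets are not the null sets of any finite measure.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $c_0$, and let $(f_n)$ be the image of the unit vector basis. Suppose that a finite measure $\mu$ has the same null sets as $\nu$. Then $\tau_\nu$ is convergence in $\mu$-measure, so the sums $\sum_{n\le N}\pm f_n$ form a bounded set in $L_0(\mu)$. The Paley--Zygmund inequality for random signs gives an absolute constant $C$ such that, for all $N$ and $R>0$,
$$\mu\Bigl(\sum_{n\le N}f_n^2>4R^2\Bigr)\le C\max_{\pm}\mu\Bigl(\Bigl|\sum_{n\le N}\pm f_n\Bigr|>R\Bigr).$$
Hence $\sum_nf_n^2<\infty$ almost everywhere, and $f_n\to0$ in measure. This contradicts \eqref{estimates}.
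\end{proof}

\begin{remark}
In \cite{BNI} it is suggested that one look for simpler solutions of Maharam's problem, for instance one that avoids ultrafilters. The submeasure \eqref{nu} comes directly from the recursion in Definition~\ref{chains}, with no limit along an ultrafilter.
\end{remark}

\end{document}
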